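# Datalog° without Commutativity: Iteration Still Converges in Linearly Many Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative evaluation of a Datalog° program with $n$ output tuples over a commutative $p$-stable semiring converges in $O((p+1)n)$ steps. The proofs of this bound and of its polynomial predecessors reorder products. Many semirings in path problems and program analysis do not allow this, and for them the available bound for $p\ge2$ is exponential in $n$.

We prove that every system $\mathbf X=A\mathbf X+\mathbf b$ with $n$ unknowns, over **any** $p$-stable semiring, converges within $2\cdot4^p\,n$ iterations. This is optimal up to a constant factor for each fixed $p$. We also prove the bound $(2n)^{O(\log^2(p+2))}$, which is better for large $p$.

Commutativity does affect the dependence on $p$. We construct finite semirings that need $n\cdot p^{\Omega(\log p/\log\log p)}$ iterations when $n\ge\log p$, so no bound polynomial in $n$ and $p$ exists. For nonlinear programs we prove a dichotomy. Tail-recursive programs converge in linearly many steps over every $p$-stable semiring, and all others diverge, for suitable coefficients, over one fixed 1-stable semiring.

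## 1 Introduction

### 1.1 Datalog° and linear systems over noncommutative semirings

Suppose that we want the peak stack usage of a program. The effect of an instruction sequence is a pair of integers $(d,h)$, where $d$ is the net change in stack height and $h\ge\max(0,d)$ is the highest level reached. Effects compose by

$$(d,h)\otimes(d',h')=(d+d',\ \max(h,\,d+h')).$$

Alternative branches with the same net change combine by $(d,h)\oplus(d,h')=(d,\max(h,h'))$. Branches with different net changes combine to an error value $\top$. A sum involving $\top$ is $\top$, and so is the product of $\top$ with any nonzero element. After adjoining a zero we obtain a semiring $\mathbf H$ with unit $(0,0)$. It is not commutative, because a push followed by a pop differs from a pop followed by a push.

Let $E(X,Y)$ be the effect of a control-flow edge, and let $B$ mark the exits. The analysis is the following rule in Datalog°, the semiring extension of Datalog due to Abo Khamis et al. [1]:

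$$T(X)\ \text{:-}\ B(X)\oplus\bigoplus_Y E(X,Y)\otimes T(Y).$$

From now on we write $+$ and juxtaposition for the semiring operations. Grounding the rule gives a system with one unknown for each of the $n$ output tuples:

$$\mathbf X=A\mathbf X+\mathbf b. \tag{1}$$

In this paper a program is *linear* if its grounding has the form (1). Systems with all coefficients on the right are covered by reversing the multiplication. Iterative evaluation computes $\mathbf X^{[0]}=\mathbf 0$ and $\mathbf X^{[q+1]}=A\mathbf X^{[q]}+\mathbf b$. It *converges within $q$ iterations* if $\mathbf X^{[q]}=\mathbf X^{[q+1]}$.

Write $u^{(p)}=1+u+\dots+u^p$. A semiring is *$p$-stable* if $u^{(p)}=u^{(p+1)}$ for all $u$. Equivalently, every system (1) with one unknown converges within $p+1$ iterations. For example, $\mathbf H$ is 1-stable: its addition is idempotent, and each $u$ satisfies $u^2=u$ or $1+u=\top$.

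We ask what this guarantee for one equation implies for $n$ equations. Let $\tau(n,p)$ be the least $q$ such that every system (1) with $n$ unknowns, over every $p$-stable semiring, converges within $q$ iterations.

### 1.2 Previous Results

The study of stability in path problems goes back at least to Gondran [5]. For **commutative** $p$-stable semirings, Abo Khamis et al. [1] proved upper bounds exponential in $n$ and a lower bound of $(p+1)n-1$. Im, Moseley, Ngo and Pruhs proved $O((p+1)n^3)$ for linear programs [6] and a polynomial bound for general programs [7]. Frisk et al. [4] obtained $(2p+1)n$ and $(2p+2)n$, respectively. All three papers move cycles or subtrees within a derivation, which requires commutativity.

Much less is known for **arbitrary** semirings. The case $p=0$ is classical [10]. Ésik and Kuich [3] call a semiring *locally closed* if each element is stable for some $p$. Zhao [14] proved that this property passes to matrices without assuming commutativity, so the iteration for (1) terminates. For $p\ge2$ we know of no earlier bound better than the exponential one obtained by eliminating one unknown at a time.

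The same question arises in data flow analysis, where multiplication is composition of transfer functions. There, $(k-1)$-stability is called *$k$-boundedness* [11]. Kam and Ullman [9] proved fast convergence under a more restrictive condition.

### 1.3 Our Contributions

Our **first contribution** removes commutativity from the linear bound.

**Theorem 1.1.** *Every linear program with $n$ output tuples over a $p$-stable semiring converges within $2\cdot4^p\,n$ iterations.*

By the lower bound of [1], it follows that $\tau(n,p)=\Theta(n)$ for every fixed $p$. The theorem has three further consequences.

- The $n\times n$ matrices over any $p$-stable semiring are $(2\cdot4^pn-1)$-stable.
- Iteration solves every distributive $k$-bounded data flow problem in $O(4^kn)$ passes, on any flow graph and for lattices of any height. As usual, the transfer functions are assumed closed under meet and composition.
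- If one iteration costs $m$ semiring operations, evaluation costs $O(4^pmn)$. For fixed $p$ this matches the lower bound of [4] for relaxation algorithms.

Our **second contribution** is a bound for large $p$.

**Theorem 1.2.** *Let $t=\lceil\log_{4/3}(8p+8)\rceil$. Then*

$$\tau(n,p)<\min\bigl\{(p+2)^n,\ (2n)^{\,t\log_2(p+2)}\bigr\}.$$

Our **third contribution** classifies nonlinear programs. A *shape* is a polynomial system whose monomials have the form $aX_{j_1}\cdots X_{j_d}$, with $d\ge0$ and a separate unspecified coefficient $a$ for each monomial. We assume that every unknown has a finite derivation tree, since the other unknowns remain zero. A shape is *tail-recursive* if, in every monomial of the equation for an unknown $X$, only the last unknown may belong to the strongly connected component of $X$ in the dependency graph.

**Theorem 1.3.** *A tail-recursive shape with $n$ unknowns converges within $2\cdot4^p\,n$ iterations, for all coefficients in every $p$-stable semiring. Every other shape diverges for some coefficients in the 1-stable semiring $\mathbf H$.*

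Our **fourth contribution** shows that the dependence on $p$ cannot be polynomial.

**Theorem 1.4.** *Let $1\le r\le n$ and $\Delta\ge1$ be integers, and let $p\ge2^\Delta(16r^3\Delta^2)^r$. Some linear program with $n$ unknowns, over a finite $p$-stable semiring with idempotent addition, needs at least $\lfloor n/r\rfloor\,2^{r\Delta-1}$ iterations. Consequently:*

1. *For each fixed $n$, $\tau(n,p)=p^{\,n-o(1)}$ as $p\to\infty$.*
2. *For all $n$ and all sufficiently large $p$, $\tau(n,p)\ge n\cdot p^{\Omega(\min\{n,\ \log p/\log\log p\})}$.*

Thus we determine the order of growth in $n$ for fixed $p$, and the exponent of $p$ for fixed $n$. A gap remains when both parameters grow. For example,

$$n^{\Omega(\log n/\log\log n)}\le\tau(n,n)\le n^{O(\log^2 n)},$$

whereas the commutative answer at $p=n$ is $\Theta(n^2)$.

### 1.4 Paper Organization

Section 2 collects facts about absorption and walks. Section 3 translates convergence into a question about words. Section 4 proves Theorems 1.1 and 1.2, Section 5 proves Theorem 1.3, and Section 6 proves Theorem 1.4.

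## 2 Preliminaries

### 2.1 Semirings and absorption

Addition in a semiring is always commutative. We assume neither that multiplication is commutative nor that addition is idempotent.

Write $a\le b$ if $a+c=b$ for some $c$. Both operations are monotone for this relation. We say that $b$ *absorbs* $a$ if $b+a=b$. In that case $xby$ absorbs $xay$ for all $x,y$. An element that absorbs finitely many elements also absorbs their sum.

Part (a) below is essentially the Squeeze Lemma of [4]. We include the proof to show that it does not use commutativity.

**Lemma 2.1.** *In a $p$-stable semiring:*

- *(a) If $a\le a'$, $b'$ absorbs $a'$, and $b'\le b$, then $b$ absorbs $a$.*
- *(b) The relation $\le$ is a partial order.*
- *(c) $u^{(p)}$ absorbs $u^k$ for every $k>p$.*

*Proof.* (a) Stability of $1$ gives $(p+1)a=(p+2)a$. Write $a'=a+c$. Then $b'=b'+(p+1)a+(p+1)c$, and adding $a$ leaves the right side unchanged. So $b'$ absorbs $a$, and therefore $b$ does too.

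(b) If $a+c=b$ and $b+c'=a$, then $a$ absorbs $c+c'$. By (a) it absorbs $c$, so $a=b$.

(c) The identity $u^{(k+1)}=1+uu^{(k)}$ gives $u^{(k)}=u^{(p)}$ for all $k\ge p$. Now use $u^{(k)}=u^{(k-1)}+u^k$. ∎

### 2.2 Linear Datalog° and walks

A *walk* is a nonempty word $W=v_1\cdots v_\ell$ over the alphabet $[n]$. Its length is $|W|=\ell$, and its value is

$$\operatorname{val}(W)=A_{v_1v_2}\cdots A_{v_{\ell-1}v_\ell}\,b_{v_\ell}.$$

Induction on $q$ gives

$$X_s^{[q]}=\sum_{W\text{ starts at }s,\ |W|\le q}\operatorname{val}(W). \tag{2}$$

A *factor* of a word is a contiguous subword. A word is *$v$-free* if it does not contain the letter $v$.

## 3 Resilient Families

Stability lets us replace many consecutive closed walks by at most $p$ of them, but it does not let us choose which ones. We therefore consider the set of all long walks that are not absorbed, and show that it has a closure property.

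**Definition 3.1.** A *$v$-splitting* of a walk is a factorization

$$W=u_0\,u_1\cdots u_k\,u_{k+1},\qquad k\ge0,$$

in which each of $u_0,\dots,u_k$ ends with $v$. The last piece may be empty. The pieces $u_1,\dots,u_k$ are *inner*. A *replacement of cost $j\ge0$* is a walk

$$u_0\,u_{i_1}\cdots u_{i_j}\,u_{k+1},\qquad i_1,\dots,i_j\in[k].$$

The indices may repeat and may appear in any order. The splitting is *simple* if each inner piece contains $v$ exactly once. The *full* $v$-splitting cuts after every occurrence of $v$, and so is simple.

**Definition 3.2.** A nonempty set $\mathcal F$ of walks is *$p$-resilient* if every splitting of every member has a replacement of cost at most $p$ in $\mathcal F$. It is *weakly $p$-resilient* if this holds for simple splittings.

The next lemma applies stability to a sum of closed walks, an idea taken from the Parallel Absorption Lemma of [4].

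**Lemma 3.3.** *If a system (1) over a $p$-stable semiring does not converge within $q$ iterations, then there is a weakly $p$-resilient family over $[n]$ whose members all have length greater than $q$.*

*Proof.* Choose $s$ with $X_s^{[q]}\ne X_s^{[q+1]}$, and put $F=X_s^{[q]}$. Let $\mathcal F$ consist of the walks from $s$ of length greater than $q$ whose values are not absorbed by $F$. By (2), $\mathcal F$ is nonempty.

Consider a simple $v$-splitting of $W\in\mathcal F$ with $k$ inner pieces. If $k\le p$, then $W$ itself is the required replacement, so assume $k>p$.

Let $\alpha$ be the product of the entries of $A$ along $u_0$. For an inner piece $u$, let $\gamma_u$ be the product along $vu$. Put $\omega=\operatorname{val}(vu_{k+1})$. Finally, let $\gamma$ be the sum of $\gamma_u$ over the *distinct* inner pieces $u$.

We have $\operatorname{val}(W)\le\alpha\gamma^k\omega$. By Lemma 2.1(c), $R=\alpha\gamma^{(p)}\omega$ absorbs $\alpha\gamma^k\omega$.

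Expanding $R$ gives one term for each sequence of at most $p$ words from the set of inner pieces. Each such word contains $v$ only at its end, so different sequences give different walks. Thus $R$ is the sum of the values of the replacements of cost at most $p$, each counted once.

Suppose that none of these replacements belongs to $\mathcal F$. Those of length at most $q$ are distinct terms of (2), and the others are absorbed by $F$. Hence $R\le F$. Lemma 2.1(a) now shows that $F$ absorbs $\operatorname{val}(W)$, a contradiction. ∎

For the converse we use a syntactic congruence on finite languages, in the spirit of Polák's syntactic semiring [13].

**Lemma 3.4.** *Let $p\ge1$, and let $\mathcal F$ be a $p$-resilient family over $[n]$ whose shortest member has length $L$. Some system (1) with $n$ unknowns, over a $p$-stable semiring with idempotent addition, needs at least $L$ iterations. If $\mathcal F$ is a regular language, the semiring can be taken finite.*

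*Proof.* Let $s$ be the first letter of a shortest member. Use the alphabet $E=[n]\times([n]\cup\{\dashv\})$, and encode $W=v_1\cdots v_\ell$ as

$$\widehat W=(v_1,v_2)\cdots(v_{\ell-1},v_\ell)(v_\ell,\dashv).$$

Call a string *legal* if it encodes a walk starting at $s$. Let $G\subseteq E^*$ consist of all illegal strings and all encodings of members of $\mathcal F$.

The finite subsets of $E^*$ form a semiring under union and concatenation. Write $P\sim Q$ if, for all $\xi,\eta\in E^*$, the set $\xi P\eta$ meets $G$ exactly when $\xi Q\eta$ does. This equivalence is preserved by union and by multiplication on either side. Let $S$ be the quotient semiring. If $\mathcal F$ is regular, so is $G$. The class of $P$ is then determined by its image in the finite syntactic monoid of $G$, so $S$ is finite.

To prove that $S$ is $p$-stable, suppose that

$$\xi\pi_1\cdots\pi_{p+1}\eta\in G\quad\text{with all }\pi_i\in P.$$

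We must show that $\xi P^{(p)}\eta$ meets $G$. This is immediate if some $\pi_i$ is empty. Since $p\ge1$, it is also immediate if $\xi\eta$ or some $\xi\pi_i\eta$ is illegal. Assume that none of these cases occurs.

A legal string has exactly one end symbol $(v,\dashv)$, in its last position. Hence no $\pi_i$ contains an end symbol, and $\eta$ is nonempty. Let $v$ be the vertex at which $\eta$ begins. Legality shows that $\xi$ leads from $s$ to $v$ and that every $\pi_i$ leads from $v$ to $v$.

So $\xi\pi_1\cdots\pi_{p+1}\eta$ is legal. It encodes a member of $\mathcal F$ together with a $v$-splitting. Resilience gives a replacement of cost at most $p$ in $\mathcal F$, and its encoding lies in $\xi P^{(p)}\eta\cap G$. Thus $S$ is $p$-stable.

Let $A_{uv}$ be the class of $\{(u,v)\}$, and let $b_v$ be the class of $\{(v,\dashv)\}$. By (2), $X_s^{[q]}$ is the class of the set of legal strings of length at most $q$. This set meets $G$ for $q=L$ but not for $q=L-1$. Hence $X_s^{[L-1]}\ne X_s^{[L]}$. ∎

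## 4 Upper Bounds for Linear Datalog° Programs

By Lemma 3.3, it suffices to find a short member in every weakly resilient family.

For $p\le1$ a shortest member works. Replacing more than $p$ inner pieces by at most $p$ shortens the walk, so no letter occurs more than $p+1$ times. For $p\ge2$, a replacement can repeat a long piece and lengthen the walk. This obstacle is noted in [4], where it is overcome by rearranging cycles. We instead minimize quantities that charge little for repetition.

### 4.1 Straight-Line Programs

A *straight-line program* (SLP) starts with the letters and the empty word available. Each step concatenates two available words and makes the result available. Let $\kappa(W)$ be the least number of steps needed to produce $W$; this is the word-chain length of [2]. Call a step *$v$-merging* if both operands contain $v$.

Compression was used to bound solutions of word equations by Plandowski and Rytter [12]. Splitting prefixes and suffixes off the words of an SLP, as we do below, is familiar from recompression [8].

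**Lemma 4.1.** *If an SLP for $W$ has $\beta$ $v$-merging steps, then $W$ contains at most $2^\beta$ occurrences of $v$.*

*Proof.* Consider the largest number of occurrences of $v$ in an available word. It starts at $1$. A $v$-merging step at most doubles it, and no other step increases it. ∎

The main point is that a replacement makes all the old $v$-merging steps unnecessary.

**Lemma 4.2 (Compression).** *Suppose that $W$ contains $v$ and has an SLP with $s$ steps, of which $\beta$ are $v$-merging. Every replacement $W'$ of cost $j$ for the full $v$-splitting of $W$ satisfies*

$$\kappa(W')\le s-\beta+2j+1.$$

*Proof.* For a word $N$ containing $v$, let $\operatorname{hd}(N)$ be its prefix through the first $v$, and let $\operatorname{tl}(N)$ be its suffix after the last $v$.

We construct a new SLP that produces every $v$-free word of the old one, together with $\operatorname{hd}(N)$ and $\operatorname{tl}(N)$ for each of its other words $N$. Initially $\operatorname{hd}(v)=v$ and $\operatorname{tl}(v)$ is empty. We simulate a step $N=N'N''$ as follows.

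| Operands containing $v$ | Required words | New steps |
|---|---|---|
| Neither | $N=N'N''$ | 1 |
| Only $N'$ | $\operatorname{hd}(N)=\operatorname{hd}(N')$, $\ \operatorname{tl}(N)=\operatorname{tl}(N')N''$ | 1 |
| Only $N''$ | $\operatorname{hd}(N)=N'\operatorname{hd}(N'')$, $\ \operatorname{tl}(N)=\operatorname{tl}(N'')$ | 1 |
| Both | $\operatorname{hd}(N)=\operatorname{hd}(N')$, $\ \operatorname{tl}(N)=\operatorname{tl}(N'')$ | 0 |

The simulation takes $s-\beta$ steps.

Two consecutive occurrences of $v$ in $N'N''$ either lie in the same operand, or are the last occurrence in $N'$ and the first in $N''$. By induction on the old SLP, every inner piece of $W$ therefore equals $\operatorname{tl}(N')\operatorname{hd}(N'')$ for some $v$-merging step.

The walk $W'$ consists of $\operatorname{hd}(W)$, then $j$ inner pieces, and then $\operatorname{tl}(W)$. It is thus a concatenation of $2j+2$ available words, and $2j+1$ further steps produce it. ∎

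*Proof of Theorem 1.1.* Let $\mathcal F$ be weakly $p$-resilient. Choose $W\in\mathcal F$ minimizing $\kappa(W)$, and fix an optimal SLP for it. For a letter $v$ of $W$, let $\beta_v$ be the number of $v$-merging steps.

The full $v$-splitting has a replacement $W'\in\mathcal F$ of cost at most $p$. By minimality and Lemma 4.2,

$$\kappa(W)\le\kappa(W')\le\kappa(W)-\beta_v+2p+1.$$

So $\beta_v\le2p+1$ for every letter $v$ of $W$. By Lemma 4.1, each letter occurs at most $2\cdot4^p$ times, and $|W|\le2\cdot4^pn$. Lemma 3.3 completes the proof. ∎

### 4.2 A Bound for Large Stability Index

We now reduce the number of distinct letters in a factor. Call a word over $[n]$ *wide* if it has more than $n/2$ distinct letters. Recall that $t=\lceil\log_{4/3}(8p+8)\rceil$.

**Observation 4.3.** *Let $W'$ be a replacement of cost at most $p$ for the full $v$-splitting of $W$. Then $v$ occurs at most $p+1$ times in $W'$. Every $v$-free factor of $W'$ lies within one piece, and hence is a factor of $W$.*

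**Lemma 4.4.** *For every weakly $p$-resilient family over $[n]$, there are a member $W$ and a set $Z$ of at most $t$ letters such that every wide factor of $W$ contains a letter of $Z$.*

*Proof.* A *net* for $W$ is a finite set $\mathcal N$ of words, each with more than $n/4$ distinct letters, such that every wide factor of $W$ has a factor in $\mathcal N$. The set of all wide factors is a net. Choose a member $W$ and a net $\mathcal N$ for it with $|\mathcal N|$ as small as possible. Then every word in $\mathcal N$ is a factor of $W$.

Suppose $\mathcal N$ is nonempty. By averaging, some letter $v$ occurs in more than a quarter of its words. Let $W'$ be a member of the family that is a replacement of cost at most $p$ for the full $v$-splitting of $W$. Form $\mathcal N'$ from:

- the $v$-free words of $\mathcal N$;
- for each occurrence of $v$ in $W'$, the shortest factor ending there and the shortest factor starting there that have more than $n/4$ distinct letters, when these exist.

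This is a net for $W'$. A $v$-free wide factor is a factor of $W$, so it contains a $v$-free word of $\mathcal N$. Any other wide factor is covered by a factor ending at an occurrence of $v$ and a factor starting at that occurrence. One of these two has more than $n/4$ distinct letters.

Minimality gives

$$|\mathcal N|\le|\mathcal N'|<\tfrac34|\mathcal N|+2(p+1),$$

so $|\mathcal N|<8(p+1)$. Now repeatedly choose a letter that occurs in more than a quarter of the remaining words of $\mathcal N$, and discard those words. None remain after $t$ choices. Let $Z$ be the set of chosen letters. ∎

**Lemma 4.5.** *Let $W$ belong to a weakly $p$-resilient family, and let $Z$ be a set of letters. Some member consists of at most $(p+2)^{|Z|}$ gaps separated by single letters of $Z$, where each gap is a possibly empty factor of $W$ containing no letter of $Z$.*

*Proof.* Begin with the single gap $W$, and process the letters $v\in Z$ in turn. For each current gap containing $v$, cut the walk after every occurrence of $v$ in that gap. This splitting is simple. Take a replacement of cost at most $p$ in the family.

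Only that gap changes. By Observation 4.3 applied to the gap, the occurrences of $v$ now divide it into at most $p+2$ parts, each a factor of the old gap. ∎

*Proof of Theorem 1.2.* Let $\mu(n)$ be the least number such that every weakly $p$-resilient family on at most $n$ letters has a member of length at most $\mu(n)$. Put $\mu(0)=0$. Lemma 3.3 gives $\tau(n,p)\le\mu(n)$. Taking $Z=[n]$ in Lemma 4.5 gives $\mu(n)<(p+2)^n$.

Next apply Lemma 4.5 to the $W$ and $Z$ of Lemma 4.4. We obtain a member with at most $(p+2)^t$ gaps, each using at most $\lfloor n/2\rfloor$ letters.

Shorten the nonempty gaps one at a time. Suppose the current member of $\mathcal F$ is $xgy$, where $g$ is a gap with letter set $U$. Then $\{g'\in U^+:xg'y\in\mathcal F\}$ is weakly $p$-resilient, so $g$ can be replaced by a word of length at most $\mu(\lfloor n/2\rfloor)$. Therefore

$$\mu(n)+1\le(p+2)^t\bigl(\mu(\lfloor n/2\rfloor)+1\bigr).$$

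The argument of $\mu$ reaches $0$ after $\lfloor\log_2n\rfloor+1$ applications. Hence $\mu(n)<(p+2)^{t\log_2(2n)}=(2n)^{t\log_2(p+2)}$. ∎

## 5 General Datalog° Programs

Over commutative semirings, linear and nonlinear programs converge at the same asymptotic rate [4]. In general, convergence depends on the positions of the recursive calls. We use the standard fact that the $q$-th iterate of an unknown is the sum of the values of its derivation trees of depth at most $q$, where each value is multiplied out from left to right.

*Proof of Theorem 1.3.* **Tail-recursive shapes.** Order the strongly connected components so that each depends only on itself and on earlier components. Consider a component $C$, and suppose that all earlier unknowns are constant from iteration $q_0$ onward.

Substitute their final values into the equations of $C$. Tail recursion makes the result a linear map $g(\mathbf Y)=A\mathbf Y+\mathbf b$. By Theorem 1.1, $\mathbf Y^*=g^{q_1}(\mathbf 0)$ is a fixpoint of $g$, where $q_1=2\cdot4^p|C|$.

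The iterates of the whole system increase, so the earlier unknowns never exceed their final values. Induction then gives $\mathbf X_C^{[q]}\le\mathbf Y^*$ for every $q$. On the other hand, for $q\ge q_1$,

$$\mathbf X_C^{[q_0+q]}=g^q\bigl(\mathbf X_C^{[q_0]}\bigr)\ge g^q(\mathbf 0)=\mathbf Y^*.$$

By Lemma 2.1(b), the unknowns of $C$ are constant from iteration $q_0+q_1$ onward. Summing over the components gives $2\cdot4^pn$.

**All other shapes.** Work over $\mathbf H$, and give each monomial of degree $d$ the coefficient $(d-1,\max(0,d-1))$. By induction, the value of every derivation tree has first coordinate $-1$. In particular, no iterate equals $\top$.

Since the shape is not tail-recursive, some unknown $X$ has a partial derivation tree with one unfinished leaf, also labelled $X$, and with $m\ge1$ complete subtrees branching off to the right of the path to that leaf. Its value has the form $\alpha X\beta$.

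Coefficients stand on the left of their monomials, so $\beta$ is the product of the values of those $m$ subtrees. Its first coordinate is $-m$. Completing the tree must give first coordinate $-1$, so the first coordinate of $\alpha$ is $m$.

Nest this partial tree $j$ times and then complete it. The resulting value begins with $\alpha^j$, so its second coordinate is at least $jm$. The second coordinate of $X^{[q]}$ is therefore unbounded, and the iteration diverges. ∎

## 6 Lower Bounds

### 6.1 Intuition

By Lemma 3.4, we need a resilient family of long words. If a long word has a $v$-free factor of comparable length, then one piece of any $v$-splitting contains that factor. Repeating this piece a few times restores the length.

The new word must again have such factors, for every letter and at every scale. We build this requirement into the definition. Restoring all of these factors will take far fewer pieces than the length they guarantee.

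### 6.2 Blocks

Fix $r,\Delta\ge1$, and work over the alphabet $[r]$.

**Definition 6.1.** A *$0$-block* is any nonempty word. For $j\ge1$, a *$j$-block* is a word containing pairwise disjoint occurrences, in any order, of:

- two $(j-1)$-blocks, called its *halves*;
- if $j\ge\Delta$, one $w$-free $(j-\Delta)$-block for each $w\in[r]$, called its *seeds*.

We call $j$ the *level* of the block.

A word with a $j$-block as a factor is itself a $j$-block. A $j$-block contains $2^i$ disjoint $(j-i)$-blocks for each $0\le i\le j$, so its length is at least $2^j$. By induction on $j$, the $j$-blocks form a regular language.

**Lemma 6.2.** *If $U\subseteq[r]$ and $0\le j<\Delta|U|$, then some $j$-block uses only letters of $U$.*

*Proof.* Use induction on $j$. For $j=0$, take a letter of $U$. For $j\ge1$, the halves exist by induction. If $j\ge\Delta$, then $0\le j-\Delta<\Delta|U\setminus\{w\}|$ for every $w$, so the seeds exist as well. Concatenate these words. ∎

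### 6.3 Lower Bound Analysis

In the next two statements, fix a $v$-splitting $W=u_0u_1\cdots u_ku_{k+1}$.

**Observation 6.3 (Repair).** *Suppose that the $j$-blocks are $c$-resilient. Let $B$ be an occurrence of a $j$-block in $W$ that begins in $u_a$ and ends in $u_b$, where $a<b$. There is a product $z$ of at most $c$ pieces from $u_{a+1},\dots,u_{b-1}$ such that*

$$(\text{the part of }B\text{ in }u_a)\ z\ (\text{the part of }B\text{ in }u_b)$$

*is a $j$-block. This block is a factor of $u_azu_b$ and uses only letters of $B$.*

Indeed, the splitting of $W$ induces a $v$-splitting of $B$, to which resilience applies.

**Lemma 6.4 (Copying).** *Suppose that $u_1\cdots u_k$ contains a $j$-block $B$, and let $c\ge0$. If $j\ge\Delta$, suppose also that the $(j-\Delta)$-blocks are $c$-resilient. Then some product of at most*

$$(r+1)2^\Delta+r\Delta(c+1)$$

*inner pieces is a $j$-block.*

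*Proof.* If $j<\Delta$, no seeds are required, and $2^j$ copies of $u_1$ suffice. Assume $j\ge\Delta$.

The $v$-free seed of $B$ lies within one inner piece. Call that piece $Y_\Delta$. It is a $(j-\Delta)$-block.

For each letter $w$, the $w$-free seed of $B$ either lies in one piece or can be repaired by Observation 6.3. In both cases we obtain a $w$-free $(j-\Delta)$-block inside a product of at most $c+2$ inner pieces. This product has at most $c+1$ boundaries between pieces.

Let $0\le i<\Delta$ with $j-i\ge\Delta$. The block just obtained contains $2^i$ disjoint $w$-free $(j-i-\Delta)$-blocks. One of them straddles at most $(c+1)/2^i$ boundaries. It therefore lies in a product $z_{w,i}$ of at most $(c+1)/2^i+1$ inner pieces.

For $i=\Delta-1,\dots,0$, define

$$Y_i=Y_{i+1}\,Y_{i+1}\,z_{1,i}\cdots z_{r,i},$$

omitting the factors $z_{w,i}$ when $j-i<\Delta$. By Definition 6.1, $Y_i$ is a $(j-i)$-block. The number of pieces in $Y_0$ is at most

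$$2^\Delta+\sum_{i=0}^{\Delta-1}2^i\,r\Bigl(\frac{c+1}{2^i}+1\Bigr)\le(r+1)2^\Delta+r\Delta(c+1).\qquad∎$$

**Lemma 6.5.** *Put $c_i=2^\Delta(16r^3\Delta^2)^i$. For $0\le i\le r$ and $0\le j<i\Delta$, the $j$-blocks are $c_i$-resilient.*

*Proof.* These families are nonempty by Lemma 6.2. We use induction on $i$, the case $i=0$ being vacuous. Put $c=c_{i-1}$, and consider a splitting of a $j$-block $W$, where $j<i\Delta$. If there are no inner pieces, then $W$ is a replacement of cost $0$. Otherwise, call the two ends of $u_1\cdots u_k$ the *borders*.

*Decomposing $W$.* We maintain a left-to-right list of disjoint occurrences in $W$, each marked as a half or a seed. Initially the list contains only $W$, marked as a half. Whenever a half of positive level straddles a border, we replace it by its own halves and seeds. Seeds are never expanded. At the end, we shrink each half of level $0$ to one of its letters. Now no half straddles a border.

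Halves of the same level are disjoint, so at most two are expanded at each level. Each expansion lengthens the list by at most $r+1$. The final list therefore has at most

$$1+2j(r+1)\le4r^2\Delta$$

members. Every seed in it has level less than $(i-1)\Delta$, as do the seeds of every half in it. By induction, Observation 6.3 applies to the listed seeds and Lemma 6.4 applies to the listed halves between the borders, both with the value $c$.

A *substitute* for a half is any block of the same level. A substitute for a $w$-free seed is any $w$-free block of the same level. Any word containing disjoint substitutes for all members, in the same order, is a $j$-block. To see this, undo the expansions one at a time. The members created by an expansion are consecutive, so their substitutes span a substitute for the expanded half, and this span is disjoint from the other substitutes.

*Building the replacement.* Between $u_0$ and $u_{k+1}$, write the following contributions in the order of the list.

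1. A member inside $u_0$ or inside $u_{k+1}$ stays in place and contributes nothing.
2. A half between the borders contributes the product given by Lemma 6.4.
3. A seed inside one inner piece contributes that piece.
4. A seed that begins in $u_a$ and ends in $u_b$, with $a<b$, contributes the product $u_azu_b$ of Observation 6.3. We omit $u_a$ if $a=0$, and we omit $u_b$ if $b=k+1$.

In case 4, a seed with $a=0$ is the first contributing member, so its contribution directly follows $u_0$. Likewise, the contribution of a seed with $b=k+1$ directly precedes $u_{k+1}$. The resulting replacement thus contains disjoint substitutes in the correct order, and so it is a $j$-block.

Since $c\ge2^\Delta$, each contribution has at most $4r\Delta c$ pieces. The total cost is at most $4r^2\Delta\cdot4r\Delta c=c_i$. ∎

### 6.4 General Lower Bounds

*Proof of Theorem 1.4.* Choose $\lfloor n/r\rfloor$ disjoint alphabets of size $r$ inside $[n]$. Let $\mathcal F$ consist of all concatenations of one $(r\Delta-1)$-block over each of these alphabets, taken in a fixed order. This language is nonempty and regular, and its members have length at least $\lfloor n/r\rfloor2^{r\Delta-1}$.

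Every cut of a $v$-splitting follows a letter of the one block whose alphabet contains $v$. Applying Lemma 6.5 to that block shows that $\mathcal F$ is $c_r$-resilient, and hence $p$-resilient. Lemma 3.4 gives the required semiring and system.

For the first consequence, take $r=n$, and let $\Delta$ be the largest integer with $2^\Delta(16n^3\log_2^2p)^n\le p$. For large $p$ we have $1\le\Delta\le\log_2p$, so the hypothesis holds. For fixed $n$ this gives

$$\tau(n,p)=\Omega\bigl(p^n/(\log p)^{2n^2}\bigr).$$

Theorem 1.2 supplies the upper bound $(p+2)^n$.

For the second consequence, take

$$\Delta=\bigl\lfloor\tfrac12\log_2p\bigr\rfloor,\qquad r=\min\Bigl\{n,\ \Bigl\lfloor\frac{\log_2p}{12\log_2\log_2p}\Bigr\rfloor\Bigr\}.$$

For large $p$ we have $r\ge1$ and $16r^3\Delta^2\le\log_2^6p$. Thus $(16r^3\Delta^2)^r\le\sqrt p$, and the hypothesis holds. Therefore

$$\tau(n,p)\ge\frac n{2r}\,2^{r\Delta-1}\ge n\,2^{r(\Delta-2)}\ge n\,p^{r/3}.\qquad∎$$

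## 7 Conclusion

For a fixed stability index, stability alone guarantees that a linear system converges in linearly many iterations. Commutativity improves the dependence on $p$ from superpolynomial to linear, and it allows recursion beyond tail calls to converge.

Two questions remain open. The first is the growth of $\sup_n\tau(n,p)/n$, which we place between $p^{\Omega(\log p/\log\log p)}$ and $2\cdot4^p$. Our upper bounds use only simple splittings, so coarser splittings may give an improvement.

The second concerns nonlinear programs under a stronger hypothesis. Suppose that every polynomial equation in one unknown converges within $p$ iterations. We do not know whether every system of $n$ such equations then converges within $f(p)\,n$ iterations for some function $f$.
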